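\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\title[Sharp resolvent growth for star-shaped waveguides]{The exponent $1/3$ in resolvent estimates for star-shaped waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christiansen and Datchev showed that the weighted Dirichlet resolvent of a star-shaped waveguide grows at most like $E^{1/2}$ at energy $E$. For $C^{1,1}$ waveguides with cylindrical ends we improve this to $E^{1/3}$ times a power of $\log E$, with the optimal weight. In the plane we also remove the flaring assumption. Examples show that the exponent $1/3$ cannot be lowered in any dimension $d\ge3$.
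\end{abstract}

\maketitle

\section{Introduction}

Let $H=-\Delta$ be the Dirichlet Laplacian on an unbounded open set $\Omega\subset\R^d$, $d\ge2$. Use coordinates $(x,y)\in\R\times\R^{d-1}$, write $\jx=(1+x^2)^{1/2}$, and let $\nu=(\nu_x,\nu_y)$ be the outward unit normal. Our subject is the high energy growth of the resolvent of $H$ under the following condition, taken from \cite{cd}.

\medskip\noindent\textbf{Definition.} The set $\Omega$ is \emph{star shaped with respect to $x=\pm\infty$} if
\begin{equation}\label{e:star}
x\nu_x\le0\quad\text{on }\partial\Omega.
\end{equation}

Assuming \eqref{e:star}, together with either $x>0$ on $\Omega$ or a flaring condition, Christiansen and Datchev \cite[Theorems 1--3]{cd} proved that for $\beta>3/2$, large $E$, and $0<\varepsilon\le 1$,
\begin{equation}\label{e:old}
\|\jx^{-\beta}(H-E-i\varepsilon)^{-1}\jx^{-\beta}\|_{L^2\to L^2}\le CE^{1/2}.
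\end{equation}

We call $\Omega$ a \emph{waveguide} if it is of class $C^{1,1}$ and has cylindrical ends. The latter means that, for some $R_0$, the set $\Omega\cap\{|x|\le R_0\}$ is bounded and $\Omega\cap\{\pm x\ge R_0\}=\{\pm x\ge R_0\}\times Y_\pm$, where one of $Y_\pm$ may be empty. For waveguides we replace \eqref{e:old} by
\begin{equation}\label{e:main}
\|\jx^{-1}(H-E-i\varepsilon)^{-1}\jx^{-1}\|_{L^2\to L^2}\le CE^{1/3}(\log E)^{\gamma_0},\qquad E\ge E_0,\quad\varepsilon>0.
\end{equation}
Here $\gamma_0$ is an absolute constant, while $C$ and $E_0$ depend on $\Omega$.

\subsection{Resolvent estimates}
We begin with the case of one end.

\begin{thm}\label{t:one}
If $\Omega$ is a waveguide obeying \eqref{e:star} and $x>0$ on $\Omega$, then \eqref{e:main} holds.
\end{thm}

When $\Omega$ contains lines $\R\times\{y\}$, a further hypothesis is required, since the resolvent of a product $\R\times Y$ is singular at every threshold. Let $I$ be a bounded open interval and let $U$ be a union of connected components of $\Omega\cap(I\times\R^{d-1})$. We call $U$ a \emph{flaring slice} if there are $a\in\R^{d-1}$ and $C>0$ such that
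\begin{equation}\label{e:flare}
(y-a)\cdot\nu_y\le C|x\nu_x|\quad\text{on }\partial U\cap(I\times\R^{d-1}).
\end{equation}

\begin{thm}\label{t:many}
Let $\Omega$ be a waveguide obeying \eqref{e:star}. If there are finitely many flaring slices such that each line $\R\times\{y\}$ contained in $\Omega$ meets one of them, then \eqref{e:main} holds.
\end{thm}

The flaring conditions of \cite[Theorems 2 and 3]{cd} imply this hypothesis. In the plane it can be dropped altogether.

\begin{thm}\label{t:plane}
Let $\Omega\subset\R^2$ be a connected waveguide obeying \eqref{e:star}. Then \eqref{e:main} holds unless $\Omega$ is a straight strip $\R\times(y_0,y_1)$.
\end{thm}

The proof also improves \cite[Theorem 4]{cd}, where \eqref{e:star} may fail.

\begin{thm}\label{t:obs}
Let $\mathcal O$ be a nonempty, bounded, open, strictly convex $C^{1,1}$ set with $\overline{\mathcal O}\subset\R\times(-1,1)$. Then \eqref{e:main} holds for $\Omega=(\R\times(-1,1))\setminus\overline{\mathcal O}$.
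\end{thm}

\subsection{Lower bounds}
The two weights in \eqref{e:main} cannot be replaced by $\jx^{-\beta}$ with $\beta<1$. To see this, let $e$ be a Dirichlet eigenfunction of $Y_\pm$ with eigenvalue $E$, and test the estimate on $g(\pm x/R)e(y)$ with $g\in C_c^\infty((1,2))$, letting $\varepsilon\to0$ and then $R\to\infty$. The power of $E$ is optimal too.

\begin{thm}\label{t:sharp}
Let $d\ge3$ and let $\vartheta(E)\to\infty$ as $E\to\infty$. There are a $C^2$ waveguide as in Theorem~\ref{t:one} and energies $E_i\to\infty$ such that
\[
\|\mathbf 1_{x<16}(H-E_i-i\varepsilon)^{-1}\mathbf 1_{x<16}\|\ge E_i^{1/3}/\vartheta(E_i),\qquad 0<\varepsilon\le E_i^{-1/3}.
\]
\end{thm}

Theorem 1 of \cite{cd} assumes no uniform control of the geometry, and its constant is independent of $\Omega$. In that generality the exponent $1/2$ cannot be improved.

\begin{thm}\label{t:half}
Let $d\ge2$. There is $c>0$ such that, for each large integer $\lambda$, some smooth waveguide $\Omega_\lambda\subset\{|y|<1\}$ as in Theorem~\ref{t:one} has
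\[
\|\mathbf 1_{x<16}(H-E-i\varepsilon)^{-1}\mathbf 1_{x<16}\|\ge cE^{1/2},\qquad E=4\lambda^2,\quad0<\varepsilon\le1/\lambda.
\]
\end{thm}

A union of separated translates of the $\Omega_\lambda$ in the $y$ directions is a single, disconnected, open set saturating \eqref{e:old}.

We do not decide whether the logarithm in \eqref{e:main} is needed, or whether $1/3$ is optimal when $d=2$. Convex corners and noncylindrical ends, which \cite{cd} allows, are not covered by our upper bounds.

\subsection{Background and context}
The use of star-shapedness in scattering goes back to Morawetz \cite{mor}. The closest work to ours is \cite{cd}, and we know of no earlier improvement of \eqref{e:old} for these domains. A bound $O(1)$ is proved in \cite{cd1} for certain smooth manifolds which widen strictly just before their cylindrical ends, and \cite{cd2} derives wave asymptotics from polynomial resolvent bounds. D'Ancona and Racke \cite{dr} study the analogue of \eqref{e:star} with $x\in\R^n$, $n\ge3$. Chandler-Wilde, Spence, Gibbs, and Smyshlyaev \cite{csgs} obtain $O(E^{1/2})$ outside bounded obstacles obeying a similar sign condition.

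The factor $E^{1/2}$ in \eqref{e:old} is the size of the multiplier $w(x)\partial_x$ at energy $E$. We use instead, in effect, $\lambda\arctan(A/i\lambda)$, where $\lambda$ is slightly larger than $E^{1/3}$ and $A$ is a Morawetz multiplier bent in a thin layer so as to be tangent to $\partial\Omega$. The abstract scheme is a variant of Mourre's method \cite{mou}. It is closest to the weakly conjugate operators of \cite{bm} and to G\'erard's energy estimates \cite{ger}. The main new points are the construction of the layer and the estimate of the second commutator, which for a $C^{1,1}$ boundary we control by using the equation.

Several ingredients come from \cite{cd}: the transverse multiplier in the flaring region, the two-branch weight around a convex obstacle, and the one-dimensional inequality \eqref{e:1d}, which we apply in the normal direction. Condition \eqref{e:flare} is modeled on the multiplier condition of control theory \cite{lio}, and \eqref{e:rel} is a Rellich estimate of the kind used in \cite{ht}. Our examples combine whispering gallery modes, quantum reflection from a downward step \cite{gglt}, and the von Neumann--Wigner idea \cite{vnw} of tuning a potential to the oscillation of a solution.

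\subsection{Outline}
Section~\ref{s:pre} collects the basic identities. Section~\ref{s:mult} constructs the multiplier, and Section~\ref{s:est} uses it to prove \eqref{e:main} under a general hypothesis. Section~\ref{s:geo} deduces Theorems~\ref{t:one}--\ref{t:obs}. Section~\ref{s:low} proves Theorems~\ref{t:sharp} and~\ref{t:half}.

\section{Preliminaries and notation}\label{s:pre}

Norms and inner products without subscripts are those of $L^2(\Omega)$. For functions on $\Omega$ a prime means $\partial_x$, and $\partial_i$ is any Cartesian derivative. Put
\[
k=\sqrt E,\qquad q(u,v)=\langle\nabla u,\nabla v\rangle-E\langle u,v\rangle,\qquad\|u\|_k^2=\|\nabla u\|^2+k^2\|u\|^2 .
\]
Fix a smooth nonincreasing $\zeta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ near $[2,\infty)$.

We use the following standard facts about a waveguide. The domain of $H$ is $H^2\cap H^1_0$, and $\|u\|_{H^2}\le C(\|Hu\|+\|u\|)$ there \cite[Chapter 2]{gri}. Let $\rho$ be the distance to $\partial\Omega$. There is $r_0\in(0,1)$ such that each point $p$ of the collar $\mathcal U=\{p\in\overline\Omega:\rho<r_0\}$ has a unique nearest boundary point $p^*$, and $p^*$ and $n=\nabla\rho=-\nu(p^*)$ are Lipschitz in $p$. The coordinates $(p^*,\rho)$ identify $\mathcal U$ with $\partial\Omega\times[0,r_0)$, and the volume element is $(1+O(\rho))\,d\rho\,dS$. Write $\partial_n=n\cdot\nabla$. For large $|x|$, both $\rho$ and $n$ are independent of $x$.

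Let $g\in H^1(0,T)$ with $g(0)=0$. Hardy's inequality, integrated over the level sets of a nonincreasing weight $m\ge0$, gives
\begin{equation}\label{e:hardy}
\int_0^Tm(t)t^{-2}|g|^2\,dt\le4\int_0^Tm(t)|g'|^2\,dt .
\end{equation}
In particular $\|u/\rho\|\le C\|u\|_{H^1}$ on $H^1_0(\Omega)$. For $N\ge1$ and $\phi_N(t)=(1+t)^{-N}$ we also have
\begin{equation}\label{e:1d}
\int_0^T\big(-2\phi_N'|g'|^2-\phi_N''\re(\bar gg')\big)\,dt\ge\frac23\int_0^T(1+t)^{-N-1}|g'|^2\,dt .
\end{equation}
Indeed, call the integral on the right $I_1$, and let $I_0=\int_0^T(1+t)^{-N-3}|g|^2$. Integration by parts gives $(N+2)I_0\le2\sqrt{I_0I_1}$. So the left side is at least $2NI_1-N(N+1)\sqrt{I_0I_1}\ge 2NI_1/(N+2)$.

Call $A=Z+\alpha$ \emph{admissible} if the vector field $Z$ and the function $\alpha$ are real and locally Lipschitz in $\Omega$, $|Z|\le C\jx$, and for some constant $L_A\ge1$,
\[
|\nabla Z|+|\alpha|+\rho|\nabla\alpha|\le L_A\ \text{ in }\Omega,\qquad |Z\rho|/\rho+|Zn|\le L_A\ \text{ in }\mathcal U.
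\]
Here $Zn$ is the componentwise derivative of $n$ along $Z$. The flow of $Z$ then exists in $\Omega$ for all times $\tau$, and changes lengths and $\min(\rho,r_0)$ by factors at most $e^{CL_A|\tau|}$. By the chain rule and Hardy's inequality, the group
\[
u\mapsto\exp\Big(\int_0^\tau\alpha\circ\exp(\tau'Z)\,d\tau'\Big)\,u\circ\exp(\tau Z)
\]
has norm at most $Ce^{CL_A|\tau|}$ on $L^2$ and on $H^1_0$. It is strongly continuous on $L^2$, hence weakly, and so strongly, continuous on $H^1_0$. Its generator acts as $A$. Thus for $\mu>CL_A$ we have commuting resolvents
\[
R_\pm=(\mu\mp A)^{-1}\colon H^1_0\to\mathcal D_A:=\{u\in H^1_0:Au\in H^1_0\}.
\]
For a sesquilinear form $\mathcal F$ on $H^1_0$ and $u,v\in\mathcal D_A$, set $\dot{\mathcal F}(u,v)=\mathcal F(Au,v)+\mathcal F(u,Av)$.

\begin{lem}\label{l:ibp}
Let $A$ be admissible and let $\mathcal F(u,v)=\langle cB_1u,B_2v\rangle$, where $B_1,B_2\in\{1,\partial_i,\partial_n\}$. Suppose that $c$ is real and locally Lipschitz, that $c$ and $Zc$ are bounded, and, if $\partial_n$ occurs, that $c=0$ for $\rho\ge r_0/2$. Then for $u,v\in\mathcal D_A$,
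\[
\dot{\mathcal F}(u,v)=\langle c[B_1,A]u,B_2v\rangle+\langle cB_1u,[B_2,A]v\rangle+\big\langle\big((2\alpha-\dv Z)c-Zc\big)B_1u,B_2v\big\rangle .
\]
\end{lem}

\begin{proof}
If $g_1,g_2,Zg_1,Zg_2\in L^2$, then
\begin{equation}\label{e:skew}
\langle Ag_1,g_2\rangle+\langle g_1,Ag_2\rangle=\langle(2\alpha-\dv Z)g_1,g_2\rangle .
\end{equation}
For $g_1$ compactly supported in $\Omega$ this follows from Friedrichs' lemma on mollifiers. In general, multiply $g_1$ by $\zeta(\eta|x|)(1-\zeta(\rho/\eta))$ and let $\eta\to0$. The derivatives of these cutoffs along $Z$ are uniformly bounded and tend to zero pointwise, so dominated convergence applies.

Now take $g_1=cB_1u$ and $g_2=B_2v$, after cutting off $n$ near $\rho=r_0$. This is allowed because $ABu=BAu-[B,A]u\in L^2$.
\end{proof}

In particular $\dot q$ is the restriction to $\mathcal D_A$ of the following bounded Hermitian form on $H^1_0$:
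\begin{equation}\label{e:C}
\cC(u,v)=\int_\Omega\Big(\sum_{i,j}(\partial_iZ_j+\partial_jZ_i)\partial_iu\,\partial_j\bar v+(2\alpha-\dv Z)(\nabla u\cdot\nabla\bar v-Eu\bar v)+\nabla\alpha\cdot\nabla(u\bar v)\Big).
\end{equation}
Also, by \eqref{e:skew}, the group generator $Z+\frac12\dv Z$ is skew-symmetric on $L^2$, and hence skew-adjoint.

\section{A multiplier tangent to the boundary}\label{s:mult}

Theorems~\ref{t:one}--\ref{t:obs} are consequences of the following statement, whose proof occupies this section and the next.

\begin{prop}\label{p:main}
Let $\Omega$ be a waveguide. Let $w,\chi_1,\dots,\chi_J\in C^\infty(\overline\Omega)$, $J\ge0$, be real functions with vanishing $y$-gradients, let $a_j\in\R^{d-1}$, and put $W=\sum\chi_j^4$ and $V=\sum\chi_j^4\,(y-a_j)$. Suppose that
\begin{enumerate}
\item[(a)] $w'>0$ on $\overline\Omega$, the functions $w-x$ and $\chi_j$ have bounded support, and $W>0$ on $\supp w''$;
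\item[(b)] $w\nu_x\le0$ and $V\cdot\nu_y\le C|w\nu_x|$ on $\partial\Omega$;
\item[(c)] $\|\jx^{-1}u\|^2\le C(\|u'\|^2+\|W^{1/2}u\|^2)$ for $u\in H^1_0$.
\end{enumerate}
Then \eqref{e:main} holds.
\end{prop}

\subsection{The interior part}
For small constants $c_0,c_1>0$ put
\[
X=w\partial_x+c_0V\cdot\nabla_y,\qquad m_0=-\tfrac12c_0W+c_1k^{-2}\jx^{-2},\qquad\alpha_0=\tfrac12(\dv X+m_0).
\]
By (b) we may assume $X\cdot\nu\le0$. With $(X,\alpha_0)$ in place of $(Z,\alpha)$, the right side of \eqref{e:C} is
\begin{multline}\label{e:C0}
\cC_0(u,v)=\int\Big(2w'u'\bar v'+2c_0W\nabla_yu\cdot\nabla_y\bar v+c_0V'\cdot(u'\nabla_y\bar v+\bar v'\nabla_yu)\\+m_0(\nabla u\cdot\nabla\bar v-Eu\bar v)+\alpha_0'(u\bar v)'\Big).
\end{multline}
We have $|V'|+|\nabla V'|\le CW^{1/2}$, and (a) gives $|\alpha_0'|^2\le C(W+k^{-4}\jx^{-2})$. Use $2|V'||u'||\nabla_yu|\le W|\nabla_yu|^2+C|u'|^2$, fix $c_0$ small, and apply Cauchy--Schwarz to the last term. For large $k$ this gives
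\[
\cC_0(u,u)\ge c\|u'\|^2+c\int W(|\nabla u|^2+k^2|u|^2)+c_1k^{-2}\|\jx^{-1}\nabla u\|^2-(c_1+Ck^{-4})\|\jx^{-1}u\|^2,
\]
with $c>0$ independent of $c_1\le1$. By (c) we can fix $c_1$ so that
\begin{equation}\label{e:pos0}
\cC_0(u,u)\ge c'\|u\|_0^2,\qquad\|u\|_0^2:=\|u'\|^2+\int G(|\nabla u|^2+k^2|u|^2),\quad G:=W+k^{-2}\jx^{-2}.
\end{equation}
Clearly also $|\cC_0(u,v)|\le C\|u\|_0\|v\|_0$.

\subsection{The boundary layer}
Introduce the parameters
\[
N=\lceil4\log_2k\rceil,\qquad K=N^\gamma,\qquad h=k^{-2/3},\qquad\Lambda=K/h,\qquad\lambda=K\Lambda .
\]
Until the end of Section~\ref{s:est}, the notations $a\lesssim a'$ and $a=O(a')$ mean that $|a|\le CN^ca'$ for all large $k$, where $c$ is an absolute constant \emph{independent of $\gamma$}. We take for $\gamma$ an absolute constant larger than the finitely many exponents $c$ which occur. Terms carrying a factor $K^{-1}$ can then be absorbed.

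On the collar define $s(p)=(X\cdot n)(p^*)$. This function is nonnegative, Lipschitz, constant along normals, and zero for $|x|\ge R_1$, for some $R_1$. Put $\delta=s/\Lambda$. The \emph{layer} is
\[
\mathcal L=\{p\in\mathcal U:0<\rho<2\delta\}\subset\{|x|\le R_1,\ \rho\le Ch/K\}.
\]
On $\mathcal L$ set
\[
t=\rho/\delta,\qquad\phi=\phi(t)=\zeta(t)(1+t)^{-N},\qquad b=\Lambda(1+t)^{-N}.
\]
Primes on $\phi$ are derivatives in $t$. Any expression containing $b$, $\phi$, or a derivative of $\phi$ as a factor is taken to be zero outside $\mathcal L$. Our multiplier is
\[
A=Z+\alpha,\qquad Z=X-s\phi\,\partial_n,\qquad\alpha=\alpha_0+\tfrac12(K\phi-\Lambda\phi').
\]
We have $|\phi^{(j)}|\lesssim b/\Lambda=hb/K$ for $j\le3$, and $\nabla t=\delta^{-1}(n-t\Lambda^{-1}\nabla s)$. Therefore
\begin{equation}\label{e:der}
\partial_i(Z-X)_j=-\Lambda\phi'n_in_j+O(hb/K),\qquad\nabla(\alpha-\alpha_0)=-\tfrac12\Lambda\delta^{-1}\phi''n+O(hb/\delta).
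\end{equation}
On the collar, $Z\rho=s(1-\phi)+O(\rho)=O(\Lambda\rho)$ and $|Zn|+|Zs|\lesssim1$. Hence $A$ is admissible with $L_A\lesssim\Lambda$, and $R_\pm$ exist for $\mu\ge\lambda$.

From now on $\cC$ is the form \eqref{e:C} for this $A$. Put
\[
\|u\|_1^2=\int b\,(|\partial_nu|^2+h|\nabla u|^2),\qquad\|u\|_*^2=\|u\|_0^2+\|u\|_1^2 .
\]
By \eqref{e:hardy}, for $u\in H^1_0$ and along almost every normal,
\begin{equation}\label{e:hl}
\int b\,\delta^{-2}|u|^2\,d\rho\le16\int b\,|\partial_nu|^2\,d\rho .
\end{equation}

\begin{lem}\label{l:pos}
For $u,v\in H^1_0$,
\[
\|u\|_*^2\lesssim\cC(u,u),\qquad|\cC(u,v)|\lesssim\|u\|_*\|v\|_*,\qquad\|\jx^{-1}u\|+\|\jx^{-1}Au\|\lesssim\|u\|_* .
\]
\end{lem}

\begin{proof}
By \eqref{e:der}, $2\alpha-\dv Z=m_0+K\phi+O(hb/K)$. So $\cC=\cC_0+\cP+\mathcal E$, where
\[
\cP(u,v)=\int\Big(-2\Lambda\phi'\,\partial_nu\,\partial_n\bar v-\tfrac12\Lambda\delta^{-1}\phi''\,\partial_n(u\bar v)+K\phi\,\nabla u\cdot\nabla\bar v\Big)
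\]
and
\begin{equation}\label{e:err}
|\mathcal E(u,v)|\lesssim\int hb\Big(\frac{|\nabla u||\nabla v|}K+E|u||v|+\frac{|u||\nabla v|+|\nabla u||v|}\delta\Big)\lesssim K^{-1}\|u\|_1\|v\|_1 .
\end{equation}
The last step uses \eqref{e:hl}, $h^{1/2}\le K^{-1}$, and $Eh\delta^2\lesssim K^{-2}$. By \eqref{e:hl} we also have $|\cP(u,v)|\lesssim\|u\|_1\|v\|_1$, which gives the second assertion.

In $\cP(u,u)$ and $\|u\|_1^2$ we may replace the volume element by $d\rho\,dS$, at a cost $O(h)\|u\|_1^2$. Where $t\le1$ we have $\phi=\phi_N$ and $K\phi=hb$. By \eqref{e:1d} on each normal, this region contributes to $\cP(u,u)$ at least one third of what it contributes to $\|u\|_1^2$. Where $t\ge1$ we have $b\le\Lambda k^{-4}$. By \eqref{e:hardy} with $m=1$, the contribution of this region to either quantity is
\[
\lesssim\Lambda k^{-4}\int_{\mathcal L}|\nabla u|^2\lesssim\Lambda k^{-2}\|u\|_0^2 .
\]
Thus $\cP(u,u)\ge\frac13\|u\|_1^2-O(K^{-1})\|u\|_*^2$. With \eqref{e:pos0} and \eqref{e:err}, this proves the first assertion.

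The third follows from \eqref{e:hl} and
\[
|Au|\lesssim\jx|u'|+W|\nabla u|+|u|+(b/\Lambda)|\partial_nu|+b|u|,
\]
because $b/\Lambda\le b^{1/2}$ and $b\lesssim b^{1/2}/\delta$.
\end{proof}

\subsection{The second commutator}
Where $s<1/\Lambda$, the thickness of the layer can vary too fast for us to differentiate the coefficients of $\cP$. That part of the layer is very thin, and we measure it with
\[
\|g\|_\flat^2=\int_{\rho<4\Lambda^{-2}}\big(\Lambda|\partial_ng|^2+K|\nabla g|^2\big).
\]
Fix $\psi=\psi(x)\in C_c^\infty(\R)$ equal to $1$ near $[-R_1,R_1]$, and set
\[
\mathcal R(g)=K^{-1}\|g\|_1+\min(\|g\|_1,\|\psi g\|_\flat).
\]

\begin{lem}\label{l:double}
For $u,v\in\mathcal D_A$,
\[
|\dot\cC(u,v)|\lesssim\Lambda\|u\|_*\|v\|_*+\mathcal R(Au)\|v\|_1+\|u\|_1\mathcal R(Av).
\]
\end{lem}

\begin{proof}
Split $\cP=\cP_\flat+\cP_\sharp$ by inserting the factors $\zeta(\Lambda s)$ and $1-\zeta(\Lambda s)$, which are constant along normals. The integrand of $\cP_\flat$ vanishes unless $\rho<4\Lambda^{-2}$. By \eqref{e:hl} and \eqref{e:err},
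\[
|(\cP_\flat+\mathcal E)(g,v)|\lesssim\mathcal R(g)\|v\|_1 .
\]
This accounts for the last two terms. It remains to show that $|(\dot\cC_0+\dot\cP_\sharp)(u,v)|\lesssim\Lambda\|u\|_*\|v\|_*$.

Put $\omega_0=(k^2G+b\delta^{-2})^{1/2}$ and $\omega_1=(G+hb)^{1/2}$. Consider the pairs
\[
(B,\omega)=(1,\omega_0),\quad(\partial_i,\omega_1),\quad(\partial_x,1),\quad(\partial_n,b^{1/2}).
\]
Each obeys $\|\omega Bu\|\lesssim\|u\|_*$. We claim that each also obeys
\begin{equation}\label{e:BA}
\|\omega[B,A]u\|\lesssim\Lambda\|u\|_* .
\end{equation}
For $B=1$ the commutator vanishes. For the others, \eqref{e:der} gives
\begin{align}
|[\partial_i,A]u|&\lesssim\Lambda|\nabla u|+(1+b/\delta)|u|,\notag\\
|[\partial_x,A]u|&\lesssim|u'|+\omega_1|\nabla u|+b|\partial_nu|+(\omega_0+b/\delta)|u|,\notag\\
|[\partial_n,A]u|&\lesssim\Lambda|\partial_nu|+|\nabla u|+(1+b/\delta)|u|\qquad\text{on }\mathcal U.\label{e:nA}
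\end{align}
In the last line we used $[\partial_n,Z]=(\partial_nZ-Zn)\cdot\nabla$. Now \eqref{e:BA} follows from $b\le\Lambda$, $b/\delta\le\Lambda^{1/2}\omega_0$, $\omega_1\lesssim\min(\omega_0,\Lambda^{1/2})$, and $b^{1/2}\le\Lambda\omega_1$.

The form $\cC_0+\cP_\sharp$ is a finite sum of terms $\langle cBu,\tilde Bv\rangle$, with $(B,\omega)$ and $(\tilde B,\tilde\omega)$ from our list, such that
\begin{equation}\label{e:coef}
|c|\lesssim\omega\tilde\omega,\qquad|Zc|\lesssim\Lambda\omega\tilde\omega .
\end{equation}
For the terms of \eqref{e:C0} this follows from the bounds
\begin{gather*}
|w'|+|Zw'|\lesssim1,\qquad|V'|+|ZV'|\lesssim\omega_1,\qquad|\alpha_0'|+|Z\alpha_0'|\lesssim\jx^{-1}\le\omega_0,\\
|Z\jx^{-2}|\lesssim\jx^{-2},\qquad|ZW|\lesssim W^{3/4}\lesssim k^{1/2}G.
\end{gather*}
The last of these holds because $G\ge ck^{-2}$ on $\supp W$. For the terms of $\cP_\sharp$, the coefficients vanish unless $s\ge1/\Lambda$. There $|Z\delta|/\delta=|Zs|/s\lesssim\Lambda$, so that $|Zt|\le t(|Z\rho|/\rho+|Z\delta|/\delta)\lesssim\Lambda$. Since also $|Z\zeta(\Lambda s)|\lesssim\Lambda$, we obtain \eqref{e:coef}. Lemma~\ref{l:ibp}, with \eqref{e:BA} and \eqref{e:coef}, completes the proof.
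\end{proof}

\section{The resolvent estimate}\label{s:est}

To bound $\|\cdot\|_\flat$ we show that approximate solutions of the Helmholtz equation do not concentrate in very thin layers. For $0<r\le1$ put $m_r=r^{-1}(1+\rho/r)^{-2}\zeta(4\rho/r_0)$. For $g\in H^1_0$ define
\begin{gather*}
\|g\|_h^2=\|g\|_k^2+\int m_h|\partial_ng|^2,\qquad\|g\|_x^2=\int\jx^{-2}(|\nabla g|^2+|g|^2),\\
[g]=\sup\{|q(g,\varphi)|:\varphi\in H^1_0,\ \|\varphi\|_h\le1\}.
\end{gather*}
On $\mathcal L$ we have $\rho\le h$, and hence $b\le4Km_h$. Since also $hb\le K$,
\begin{equation}\label{e:comp}
\|g\|_*\lesssim K^{1/2}\|g\|_h,\qquad\|g\|_1\lesssim\Lambda^{1/2}\|g\|_x .
\end{equation}

\begin{lem}\label{l:R}
For $\mu\ge\lambda$, the operators $R_\pm$ have norm at most $2/\mu$ with respect to each of $\|\cdot\|_h$ and $\|\cdot\|_x$.
\end{lem}

\begin{proof}
It suffices to show that $|\re\langle Ag,g\rangle_\bullet|\lesssim\Lambda\|g\|_\bullet^2$ on $\mathcal D_A$ for the two associated inner products, because then $\re\langle(\mu\mp A)g,g\rangle_\bullet\ge\frac\mu2\|g\|_\bullet^2$. Apply Lemma~\ref{l:ibp}. For the coefficients use $|Z\jx^{-2}|\lesssim\jx^{-2}$ and $|Zm_h|\lesssim\Lambda(m_h+1)$. For the commutators use $|[\partial_i,A]g|\lesssim\Lambda(|\nabla g|+|g|/\rho)$ and, by \eqref{e:nA},
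\[
m_h^{1/2}|[\partial_n,A]g|\lesssim\Lambda\big(m_h^{1/2}|\partial_ng|+|\nabla g|+m_h^{1/2}|g|/\rho\big).
\]
The terms containing $1/\rho$ are controlled by \eqref{e:hardy}, applied to $g$ or to $\jx^{-1}g$.
\end{proof}

\begin{lem}\label{l:thin}
For $g\in H^1_0$ we have $\|\psi g\|_\flat\lesssim K^{-1/2}\Lambda\,(\|\jx^{-1}g\|+[g])$.
\end{lem}

\begin{proof}
The identity $q(\psi g,\varphi)=q(g,\psi\varphi)+\langle g,2\psi'\varphi'+\psi''\varphi\rangle$ gives $[\psi g]\lesssim[g]+\|\jx^{-1}g\|$. So it is enough to prove $\|g\|_\flat\lesssim K^{-1/2}\Lambda(\|g\|+[g])$.

We first show that for $\varphi\in H^2\cap H^1_0$, uniformly in $0<r\le1$,
\begin{equation}\label{e:rel}
\int m_r|\partial_n\varphi|^2\le C\|\varphi\|_k\big(\|\varphi\|_k+\|(H-E)\varphi\|\big).
\end{equation}
Let $\eta(\rho)=(1-\phi_1(\rho/r))\zeta(4\rho/r_0)$, so that $|\eta|+\rho|\eta_\rho|+\rho^2|\eta_{\rho\rho}|\le C$. The operator $Y=\eta\partial_n+\frac12\eta_\rho$ is admissible, $\varphi\in\mathcal D_Y$, and $\|Y\varphi\|\le C\|\varphi\|_k$. Formula \eqref{e:C} for $Y$ gives
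\[
\Big|2\re\langle(H-E)\varphi,Y\varphi\rangle-\int\big(2\eta_\rho|\partial_n\varphi|^2+\eta_{\rho\rho}\re(\bar\varphi\,\partial_n\varphi)\big)\Big|\le C\|\varphi\|_k^2 .
\]
With an error of the same size we may discard the region $\rho>r_0/4$ and replace the volume element by $d\rho\,dS$. Then \eqref{e:1d} with $N=1$ yields \eqref{e:rel}.

Let $j_0$ be the least integer with $2^{j_0}\ge2k$. By the spectral theorem write $g=g_0+\dots+g_{j_0}+g_\infty$. Here $g_0$ is the part of $g$ where $|H-E|\le k$, the term $g_j$ is the part where $2^{j-1}k<|H-E|\le2^jk$, and $g_\infty$ is the rest.

Suppose $\varphi$ lies in the $j$th spectral subspace, $j\le j_0$. The right side of \eqref{e:rel} is then at most $C2^jk^2\|\varphi\|^2$, and $\|\varphi\|_{H^2}\le Ck^2\|\varphi\|$. Taking $r=h$ gives $\|\varphi\|_h\lesssim2^{j/2}k\|\varphi\|$. The tangential gradient $\nabla\varphi-n\partial_n\varphi$ is $H^1$ on the collar with zero trace, so its $L^2$ norm over $\{\rho<r\}$ is at most $Cr\|\varphi\|_{H^2}$. Taking $r=4\Lambda^{-2}$ and recalling that $k^2=\Lambda^3K^{-3}$, we get
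\[
\|\varphi\|_\flat^2\lesssim(\Lambda^{-1}2^jk^2+K\Lambda^{-4}k^4)\|\varphi\|^2\lesssim2^jK^{-3}\Lambda^2\|\varphi\|^2 .
\]
For $1\le j\le j_0$, testing $q(g,\cdot)$ on $\operatorname{sgn}(H-E)g_j$ gives $2^jk\|g_j\|^2\lesssim[g]\,2^{j/2}k\|g_j\|$. Also $\|g_0\|\le\|g\|$. Hence $\|g_j\|_\flat\lesssim K^{-3/2}\Lambda(\|g\|+[g])$ for $0\le j\le j_0$, and we may sum because $j_0\le N$.

Finally, $H\ge3k^2$ on the remaining subspace, so
\[
\|g_\infty\|_k^2\le2q(g,g_\infty)\lesssim[g]\,h^{-1/2}\|g_\infty\|_k .
\]
Thus $\|g_\infty\|_\flat\lesssim\Lambda^{1/2}h^{-1/2}[g]=K^{-1/2}\Lambda[g]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Let $\jx f\in L^2$, $u=(H-E-i\varepsilon)^{-1}f$, and $F=\|\jx f\|\,\|\jx^{-1}u\|$. Then
\begin{equation}\label{e:basic}
\varepsilon\|u\|^2\le F,\qquad[u]\le k^{-1}\|f\|,\qquad\|u\|_x^2\le C(k^2\|\jx^{-1}u\|^2+\|f\|^2).
\end{equation}
The first and third bounds come from pairing the equation with $u$ and with $\jx^{-2}u$. The second comes from $\|(H-E)u\|\le\|f\|$.

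For $\mu\ge\lambda$ put
\[
v=R_+u,\qquad\tilde v=R_-u,\qquad z_\pm=R_\pm v,\qquad\Phi(\mu)=\mu\,\cC(v,v),\qquad S=\|v\|_*+\mu^{-1}\|f\|.
\]
The function $\Phi$ is nonnegative and $C^1$. By \eqref{e:comp} and Lemma~\ref{l:R} it tends to zero as $\mu\to\infty$, so $\Phi^*=\sup_{\mu\ge\lambda}\Phi$ is finite. We will bound $\Phi^*$ by integrating $d\Phi/d\mu$.

\emph{Step 1: the derivative of $\Phi$.} Since $\cC=\dot q$ on $\mathcal D_A$, for $g,\varphi\in H^1_0$ we have
\begin{equation}\label{e:move}
q(R_\pm g,\varphi)=q(g,R_\mp\varphi)\pm\cC(R_\pm g,R_\mp\varphi).
\end{equation}
In particular $\re\cC(\tilde v,v)=\re q(u,v-\tilde v)$. Next,
\[
\partial_\mu v=-z_+,\qquad v=(\mu+A)z_-=(\mu-A)z_+,\qquad\tilde v=(\mu-A)z_- .
\]
Therefore
\[
\frac{d\Phi}{d\mu}=-\re\cC(v,2\mu z_+-v)=-\re\cC\big((\mu+A)z_-,(\mu+A)z_+\big),
\]
whereas $\cC(\tilde v,v)=\cC((\mu-A)z_-,(\mu-A)z_+)$. Expanding and comparing the two gives
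\begin{equation}\label{e:ode}
\frac{d\Phi}{d\mu}=-\re\langle f+i\varepsilon u,(R_+-R_-)u\rangle-2\mu\re\dot\cC(z_-,z_+).
\end{equation}

\emph{Step 2: the first term.} Write $Z+\frac12\dv Z=iT$ with $T$ self-adjoint. The integral of
\[
(\mu-iT)^{-1}-(\mu+iT)^{-1}=2iT(\mu^2+T^2)^{-1}
\]
over any bounded interval of positive $\mu$ has norm at most $\pi$. Both $A$ and $\jx^{-1}A\jx$ differ from $iT$ by multiplication by a function which is $O(\Lambda)$. This changes the resolvents by $O(\Lambda\mu^{-2})$. So, for $\lambda\le\mu_1<\mu_2$, the operator $\int_{\mu_1}^{\mu_2}(R_+-R_-)\,d\mu$ is $O(1)$ both on $L^2$ and on $\jx L^2$. By \eqref{e:basic}, the integral of the first term on the right of \eqref{e:ode} over $[\mu_1,\mu_2]$ is $O(F)$.

\emph{Step 3: the second term.} Combining \eqref{e:move} and \eqref{e:comp} with Lemmas~\ref{l:pos} and~\ref{l:R} gives
\[
[R_\pm g]\lesssim\mu^{-1}\big([g]+K^{1/2}\|R_\pm g\|_*\big).
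\]
Let $z=z_\pm$, so that $Az=\pm(\mu z-v)$. Using the last bound with $g=v$, and then with $g=u$, we find
\[
[Az]\lesssim K^{1/2}\|z\|_*+[v]\lesssim K^{1/2}\big(\|z\|_*+\mu^{-1}\|v\|_*+(\mu k)^{-1}\|f\|\big).
\]
Moreover $\|\jx^{-1}Az\|\lesssim\|z\|_*$. As $K\Lambda\le\min(\mu,k)$, Lemma~\ref{l:thin} gives $\|\psi Az\|_\flat\lesssim K^{-1}(\mu\|z\|_*+S)$. Trivially $\|Az\|_1\le\mu\|z\|_*+S$, and so
\begin{equation}\label{e:RAz}
\mathcal R(Az)\lesssim K^{-1}(\mu\|z\|_*+S).
\end{equation}
Now $2\mu\,\cC(z,z)=2\re\cC(v,z)\pm\dot\cC(z,z)$. Lemmas~\ref{l:pos} and~\ref{l:double}, with \eqref{e:RAz}, turn this into
\[
\mu\|z\|_*^2\lesssim S\|z\|_*+K^{-1}\mu\|z\|_*^2 .
\]
Hence $\|z_\pm\|_*\lesssim S/\mu$, and Lemma~\ref{l:double} yields
\begin{equation}\label{e:mid}
\mu|\dot\cC(z_-,z_+)|\lesssim K^{-1}S^2 .
\end{equation}
For very large $\mu$ we use instead $\mathcal R(g)\le2\|g\|_1\lesssim\Lambda^{1/2}\|g\|_x$. By Lemma~\ref{l:R}, $\|z\|_x\lesssim\mu^{-2}\|u\|_x$ and $\|Az\|_x\lesssim\mu^{-1}\|u\|_x$. So Lemma~\ref{l:double} also yields
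\begin{equation}\label{e:far}
\mu|\dot\cC(z_-,z_+)|\lesssim\Lambda\mu^{-1}S^2+\Lambda\mu^{-2}\|u\|_x^2 .
\end{equation}

\emph{Step 4: conclusion.} By Lemma~\ref{l:pos}, $S^2\lesssim\mu^{-1}(\Phi^*+\lambda^{-1}\|f\|^2)$. Integrate \eqref{e:ode} from any $\mu_1\ge\lambda$ to infinity, using \eqref{e:mid} for $\mu\le k^4$ and \eqref{e:far} for $\mu\ge k^4$. Since $\int_\lambda^{k^4}d\mu/\mu\le N$, the result is
\[
\Phi^*\lesssim F+K^{-1}\big(\Phi^*+\lambda^{-1}\|f\|^2\big)+\Lambda k^{-4}\|u\|_x^2 .
\]
We absorb the term $K^{-1}\Phi^*$. At $\mu=\lambda$ we have $u=\lambda v-Av$, so Lemma~\ref{l:pos} and \eqref{e:basic} give
\[
\|\jx^{-1}u\|^2\lesssim\lambda^2\|v\|_*^2\lesssim\lambda\Phi^*\lesssim\lambda F+\|f\|^2+\lambda\Lambda k^{-2}\|\jx^{-1}u\|^2 .
\]
Here $\lambda\Lambda k^{-2}=K^3k^{-2/3}$, so the last term can be absorbed as well. Thus $\|\jx^{-1}u\|\lesssim\lambda\|\jx f\|$. As $\lambda=N^{2\gamma}E^{1/3}$, this is \eqref{e:main}.
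\end{proof}

\section{Domains with one or several ends}\label{s:geo}

\begin{proof}[Proof of Theorems~\ref{t:one} and~\ref{t:many}]
Theorem~\ref{t:one} is the case of Theorem~\ref{t:many} with no slices. Let $U_j$ be the flaring slices, with intervals $I_j$ and points $a_j$. Take $w=x$ and $\chi_j=\tilde\chi_j(x)\mathbf 1_{U_j}$, where $0\not\equiv\tilde\chi_j\in C_c^\infty(I_j)$. Since $\Omega$ is locally connected at its boundary points, $\chi_j$ is smooth up to the boundary. Hypothesis (a) of Proposition~\ref{p:main} is clear, and (b) follows from \eqref{e:star} and \eqref{e:flare}.

For (c), let $u\in C_c^\infty(\Omega)$ and fix $y$. Hardy's inequality gives, uniformly for $x_0$ in a bounded set,
\[
\int\jx^{-2}|u(x,y)|^2\,dx\le C\int|u'(x,y)|^2\,dx+C|u(x_0,y)|^2 .
\]
If $\R\times\{y\}\not\subset\Omega$, we can choose $|x_0|\le R_0$ with $u(x_0,y)=0$. Otherwise $I_j\times\{y\}\subset U_j$ for some $j$, and we average in $x_0$ against $\tilde\chi_j^4$. Integration in $y$ proves (c).
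\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
We verify the hypothesis of Theorem~\ref{t:many}. On the collar, $x\partial_x\rho=x(p^*)n_x+\rho n_x^2\ge0$. Hence $(x,y)\in\Omega$ implies $(\tau x,y)\in\Omega$ for $\tau\ge1$. The horizontal lines in $\Omega$ are therefore those at the heights in $Y_0=\{y:(0,y)\in\Omega\}$.

Let $(y_0,y_1)$ be a component of $Y_0$. Since $\R\times(y_0,y_1)\subset\Omega$, we have $\nu=(0,1)$ at every boundary point on the line $y=y_1$. One such point is $(0,y_1)$, so $y_1-y_0\ge r_0$. Thus $Y_0$ has finitely many components, and it suffices to find a flaring slice for each.

As $\Omega$ is connected and is not a strip, it meets one of the lines $y=y_0$, $y=y_1$. After reflections, there is $x_1\ge0$ with $(x_1,y_1)\in\partial\Omega$ and $(x,y_1)\in\Omega$ for $x>x_1$. Near $(x_1,y_1)$ the set $\Omega$ is the region below the graph of a $C^1$ function $f_+$, and $f_+(x)>f_+(x_1)$ for $x>x_1$. So $xf_+'(x)\ge c>0$ on some interval $I$ just to the right of $x_1$.

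By Sard's theorem we may shrink $I$ so that $\partial\Omega\cap(I\times\R)$ is a finite union of disjoint graphs over $I$. The component of $\Omega\cap(I\times\R)$ containing $I\times(y_0,y_1)$ is then $\{x\in I,\ f_-(x)<y<f_+(x)\}$ for some $f_-$. Take $a\le\inf f_-$. The left side of \eqref{e:flare} is nonpositive on the lower graph, and $|x\nu_x|$ is bounded below on the upper one. This component is the required slice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:obs}]
After a translation, the projection $I$ of $\mathcal O$ to the $x$-axis contains $0$. Let $U_+$ and $U_-$ be the parts of $\Omega\cap(I\times\R)$ above and below $\mathcal O$. Let $x_+,x_-\in I$ be the abscissas of the highest and lowest points of $\overline{\mathcal O}$. Following \cite{cd}, we use different weights on $U_+$ and $U_-$.

Choose smooth functions $w_\pm$ with $w_\pm'>0$, equal to $x-x_\pm$ near $x_\pm$ and to $x$ outside a compact subset of $I$. Put $w=w_\pm$ on $U_\pm$ and $w=x$ elsewhere. Choose $0\not\equiv\tilde\chi_\pm\in C_c^\infty(I\setminus\{x_\pm\})$ positive on $\supp w_\pm''$, and put $\chi_\pm=\tilde\chi_\pm\mathbf 1_{U_\pm}$ and $a_\pm=\pm1$. Then (a) holds. On the walls $V=0$ and $\nu_x=0$. On $\partial\mathcal O$, strict convexity gives $w\nu_x<0$ except at the highest and lowest points, near which $V=0$. This is (b). Every horizontal line in $\Omega$ crosses $U_+$ or $U_-$, so (c) follows as before.
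\end{proof}

\section{Lower bounds}\label{s:low}

In this section $\lambda$ is a large integer, and the notation of Sections~\ref{s:mult} and~\ref{s:est} is no longer in force. We first build a one-dimensional staircase with its steps at the zeros of a solution. It reflects as strongly as a single step of the same total height.

\begin{lem}\label{l:ode}
There is $C$ such that for each large integer $\lambda$ there are smooth real functions $Q,F,P$ on $\R$ with $F''+QF=0$, $P'=F'Q'$, and the following properties.
\begin{enumerate}
\item[(i)] $Q=1-\lambda$ for $x\le0$, $Q=1+\lambda^2$ for $x\ge11$, $0\le Q'\le C\lambda^2$, and $|Q''|\le C\lambda^3$.
\item[(ii)] $\|F\|_{L^2(0,3)}\ge1/C$, $|F|\le C$, and $|F|\le C/\lambda$ outside $(-1,12)$.
\item[(iii)] $\|FQ'\|_{L^2(\R)}\le C\lambda$ and $|P|\le C\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth nondecreasing $\Xi$ with $\Xi(t)=0$ for $t\le0$ and $\Xi(t)=1$ for $t\ge1$. Put
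\[
Q(x)=1-\lambda+\lambda\sum_{j=0}^\lambda\Xi(\lambda(x-x_j)),
\]
and let $F$ be the solution equal to $\lambda^{-1/2}e^{x\sqrt{\lambda-1}}$ for $x\le0$. The points $x_j$ are defined recursively: $x_0=0$, and $x_{j+1}$ is the first zero of $F$ beyond $x_j+1/\lambda$. Between steps $j$ and $j+1$ we have $Q=1+j\lambda$, so $x_{j+1}-x_j\le\lambda^{-1}+\pi(1+j\lambda)^{-1/2}$. Summing gives $x_\lambda\le1+3\pi$, and (i) follows.

On $[0,1/\lambda]$ we have $F=\lambda^{-1/2}(1+o(1))$ and $F'=1+o(1)$. Hence $x_1=\pi+o(1)$, and $F=\sin x+o(1)$ in $C^1([0,x_1])$. For $j\ge1$ put $d_j=F'(x_j)$ and $p_j=\lambda^{-2}(1+(j-1)\lambda)\in[0,1]$. On step $j$,
\[
F(x_j+t/\lambda)=\lambda^{-1}d_j\,\eta(t,p_j),\qquad0\le t\le1,
\]
where $\eta_{tt}+(p+\lambda^{-1}\Xi(t))\eta=0$, $\eta(0,p)=0$, and $\eta_t(0,p)=1$. By Sturm comparison $\eta>0$ for $0<t\le1$, so the $d_j$ alternate in sign.

Since $(F'^2+QF^2)'=Q'F^2$, step $j$ increases $F'^2+QF^2$ from $d_j^2$ by at most $Cd_j^2/\lambda$. There are $\lambda$ such steps. Thus $F'^2+QF^2\le C$ for $x\ge1/\lambda$, and $|d_j+d_{j+1}|\le C/\lambda$. This proves (ii). It also shows that $|FQ'|\le C\lambda$ except on $[0,1/\lambda]$, where $|FQ'|\le C\lambda^{3/2}$. This gives the first part of (iii).

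Finally let $P(x)=\int_0^xF'Q'$. Any part of one step contributes $O(\lambda)$. The whole of step $j\ge1$ contributes
\[
\lambda d_j\int_0^1\eta_t(t,p_j)\,\Xi'(t)\,dt .
\]
The integral is bounded and Lipschitz in $p_j$, uniformly in $\lambda$, and $p_{j+1}-p_j=1/\lambda$. So two consecutive contributions add up to $O(1)$, and $|P|\le C\lambda$.
\end{proof}

Now consider a waveguide $\Omega=\{x>0,\ |y|<L(x)\}$ with $L$ nondecreasing; it obeys \eqref{e:star}. Fix a real spherical harmonic $\Theta$ on $S^{d-2}$, constant if $d=2$. The functions $g(x,|y|)\Theta(y/|y|)$ form a reducing subspace for $H$. Let $\sigma^2$ be the lowest Dirichlet eigenvalue of the unit ball of $\R^{d-1}$ among functions with angular part $\Theta$. For $\tau<E$, scaling the eigenfunction gives a normalized eigenfunction $e(\tau)$, with eigenvalue $E-\tau$, on the ball of radius $\sigma(E-\tau)^{-1/2}$. Its $\tau$-derivatives are taken pointwise and measured in $L^2$ of that ball. Put $\tau(x)=E-\sigma^2L(x)^{-2}$.

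\begin{lem}\label{l:transfer}
Let $0<\ell\le1$, $M\ge1$, and $J=x_*+\ell[-2,13]\subset[1,16]$. Suppose that $\tau(x)\le M\lambda^2$ for all $x>0$, and that for $x\in J$,
\[
\tau(x)=\ell^{-2}Q\big((x-x_*)/\ell\big),\qquad\|(\partial_\tau^je)(\tau(x))\|\le M\lambda^{-2j}\quad(j=1,2).
\]
There are $c,\lambda_0>0$, depending only on $\ell$ and $M$, such that if $\lambda\ge\lambda_0$ and $0<\varepsilon\le1/\lambda$, then
\[
\|\mathbf 1_{x<16}(H-E-i\varepsilon)^{-1}\mathbf 1_{x<16}\|\ge c\lambda .
\]
\end{lem}

\begin{proof}
Constants may depend on $\ell$ and $M$. Translate and rescale $F$ and $P$ so that $F''+\tau F=0$ and $P'=F'\tau'$ on $J$. Take $\chi\in C_c^\infty(\operatorname{int}J)$ equal to $1$ on $x_*+\ell[-1,12]$. Then $f=\chi F\,e(\tau(x))$ belongs to the domain of $H$, and $1/C\le\|f\|\le C$. Since $\chi'\tau'=0$, direct differentiation gives $(H-E)f=g_0-g_1'$, where
\[
g_1=2\chi'Fe+\chi(F\tau'+P)\partial_\tau e,\qquad g_0=\chi''Fe+\chi'P\partial_\tau e+\chi P\tau'\partial_\tau^2e .
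\]
By Lemma~\ref{l:ode}, $\|g_0\|+\|g_1\|\le C/\lambda$.

Let $u=(H-E-i\varepsilon)^{-1}f$ and $T=|\langle u,f\rangle|$. Then
\begin{equation}\label{e:pair}
\|f\|^2=\langle u,g_0\rangle+\langle u',g_1\rangle-i\varepsilon\langle u,f\rangle\le\frac C\lambda\Big(\int_{x<16}|u|^2+|u'|^2\Big)^{1/2}+\frac T\lambda .
\end{equation}
We use two inequalities from the proof of \cite[Theorem 1]{cd}, valid whenever \eqref{e:star} holds and $x>0$ on $\Omega$. With $w=x/(1+x)$, they state that $\|\sqrt{w'''}u\|^2\le\frac83\|\sqrt{w'}u'\|^2$ and
\[
\|\sqrt{w'}u'\|^2\le\tfrac14\|\sqrt{w'''}u\|^2+\Big\|\frac f{\sqrt{w'}}\Big\|\|\sqrt{w'}u'\|+\tfrac12\Big\|\frac{w'f}{\sqrt{w'''}}\Big\|\|\sqrt{w'''}u\|+\varepsilon\|u\|\|u'\| .
\]
They show that the integral in \eqref{e:pair} is at most $C(1+\varepsilon\|u\|\|u'\|)$.

The imaginary part of the equation gives $\varepsilon\|u\|^2\le T$. Since $u$ has angular part $\Theta$, the real part gives
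\[
\|u'\|^2\le T+\int\tau|u|^2\le T+M\lambda^2\|u\|^2 .
\]
Hence $\varepsilon\|u\|\|u'\|\le C\lambda T$, and \eqref{e:pair} becomes $1/C\le C\lambda^{-1}(1+\lambda T)^{1/2}+T/\lambda$. For large $\lambda$ this forces $T\ge c\lambda$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $\Theta$ have large degree $m$. We first check that, as long as the radius lies in $[1,2]$,
\begin{equation}\label{e:wg}
\|\partial_\tau^je\|\le C\sigma^{-4j/3},\qquad j=1,2.
\end{equation}
On the unit ball the eigenfunction is a multiple of $r^{-(d-2)/2}g(r)\Theta$, where $r=|y|$, $\|g\|_{L^2(0,1)}=1$, and
\[
g''=Ug,\qquad U=\kappa^2r^{-2}-\sigma^2,\qquad\kappa^2=\big(m+\tfrac{d-3}2\big)^2-\tfrac14 .
\]
The function $g$ vanishes at $1$, and to high order at $0$. A trial function supported in $[1-\kappa^{-2/3},1]$ shows that $\kappa^2\le\sigma^2\le\kappa^2+C\kappa^{4/3}$. So $U\ge-C\sigma^{4/3}$ and $\|g'\|^2\le C\sigma^{4/3}$. Integrating by parts,
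\[
\|g''\|^2=-\int Ug'^2+\frac12\int U''g^2\le C\sigma^{8/3}+3\kappa^{-2}\|g''+\sigma^2g\|^2,
\]
and hence $\|g''\|\le C\sigma^{4/3}$. It follows that the $j$th derivative of $L^{-1/2}g(r/L)$ in $L$ has norm $O(\sigma^{2j/3})$. For $L=\sigma(E-\tau)^{-1/2}$ we have $\partial_\tau^jL=O(\sigma^{-2j})$, and \eqref{e:wg} follows.

Next we construct $L$. On $(0,1]$ take it smooth and nondecreasing, equal to $\sqrt x$ near $0$ and to $1$ near $1$. Divide $[1,16)$ into consecutive intervals $J_i$ of length $15\ell_i$, where $\ell_i=2^{-i}$, $i\ge1$. Suppose $L$ has been defined up to the left endpoint of $J_i$, where its value is $L_i$. Choose a degree so large that the corresponding $\sigma_i$ exceeds its predecessors; it will be enlarged below. Put
\[
\lambda_i=\lfloor\ell_i^2\sigma_i^{2/3}\rfloor,\qquad E_i=\sigma_i^2L_i^{-2}+\ell_i^{-2}(1-\lambda_i).
\]
On $J_i$ define $L=\sigma_i(E_i-\tau)^{-1/2}$, where $\tau$ is the rescaled staircase of Lemma~\ref{l:transfer} with parameters $\ell_i$ and $\lambda_i$. This function is constant near each endpoint of $J_i$ and starts at $L_i$. As long as $L\le2$, Lemma~\ref{l:ode}(i) gives
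\[
0\le L'=\frac{L^3\tau'}{2\sigma_i^2}\le C\ell_i\sigma_i^{-2/3},\qquad|L''|\le C\ell_i^2\qquad\text{on }J_i,
\]
with $C$ independent of $i$. If $\sigma_1$ is large, then $L\le2$ persists throughout. Extended by a constant for $x\ge16$, the function $L$ is $C^2$ on $(0,\infty)$, so $\Omega$ is a $C^2$ waveguide.

Moreover $L(16)-L_i\le C\sigma_i^{-2/3}$. Hence $E_i-\sigma_i^2L(x)^{-2}\le C\sigma_i^{4/3}$ for all $x>0$. Together with \eqref{e:wg}, this verifies the hypotheses of Lemma~\ref{l:transfer} with $M=C\ell_i^{-4}$. For large $\sigma_i$ we have $\sigma_i^2/8\le E_i\le\sigma_i^2$, and thus $\lambda_i\le E_i^{1/3}$. So for $0<\varepsilon\le E_i^{-1/3}$ the norm in the theorem is at least $c_iE_i^{1/3}$. The constant $c_i$ and the required size of $\sigma_i$ depend only on $i$ and $d$. At stage $i$ we can therefore take $\sigma_i$ so large that also $c_i\vartheta(E_i)\ge1$.
\end{proof}

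\begin{proof}[Proof of Theorem~\ref{t:half}]
Take $\Theta$ constant, $\ell=1$, $J=[1,16]$, and $E=4\lambda^2$. For $x\ge1$ put $L(x)=\sigma(E-Q(x-3))^{-1/2}$, which is $O(1/\lambda)$. On $(0,1]$ use a constant multiple of the cap from the previous proof. By scaling, $\|\partial_\tau^je\|\le C(E-\tau)^{-j}\le C\lambda^{-2j}$, and $\tau\le2\lambda^2$ everywhere. Lemma~\ref{l:transfer} applies with $M$ depending only on $d$.
\end{proof}

\end{document}
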